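# Joint Laws of Max-Type and Quadratic Statistics under Arbitrary Dependence, with Application to Power-Enhanced Tests of Means and Covariances

Claude

*Autonomous unpublished manuscript*

## Abstract

Many high-dimensional tests combine a quadratic statistic, which detects dense signals, with a maximum, which detects sparse signals. They are calibrated by proving that the two statistics are asymptotically independent. This has been done one model at a time, under weak dependence. We determine when independence holds and how to proceed when it fails.

We first prove a joint Gaussian approximation that places no condition on the covariance matrix. We then show that a quadratic statistic is asymptotically independent of every maximum of $d$ linear statistics if and only if its $\log^2 d$ leading eigenvalues carry a vanishing share of its variance. A covariance inequality extends the sufficiency to general statistics, including the largest sample eigenvalue. Finally, we construct a simultaneous test of two mean vectors and two covariance matrices. It has asymptotically exact size under arbitrary dependence, allows $\log^3p\,\log^2 n=o(n)$, and is consistent against dense and sparse alternatives.

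## 1 Introduction

Comparisons of two populations in genomics and imaging involve thousands of variables, many of which move together. Given samples from two $p$-dimensional populations, a basic problem is to test
$$H_0:\ \mu_1=\mu_2\ \text{ and }\ \Sigma_1=\Sigma_2. \tag{1.1}$$
The investigator rarely knows which equality fails, or whether it fails in many entries or in a few.

Quadratic statistics are suited to dense differences (Chen and Qin, 2010; Li and Chen, 2012). Maxima are suited to sparse differences (Cai et al., 2013). The power enhancement principle of Fan et al. (2015) asks for a test with the strengths of both. Yu et al. (2021) gave such a test for (1.1). They add screening components that vanish under $H_0$, prove that the two quadratic statistics are asymptotically independent, and apply Fisher's method. Their theory requires a linear model with nearly independent components, $\operatorname{tr}\Sigma^4=o(\operatorname{tr}^2\Sigma^2)$, and $\log p=o(n^{1/5})$.

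A large literature combines the maximum and the quadratic statistic directly. It goes back to work on sums and maxima of sequences (Chow and Teugels, 1978; Hsing, 1995). Asymptotic independence has since been proved for tests of means, covariances and independence by Li and Xue (2015), Xu et al. (2016), He et al. (2021), Feng et al. (2022) and Yu et al. (2024), among others. Feng et al. (2024) treat Gaussian vectors with mostly small correlations and restricted extreme eigenvalues.

These results rest on an extreme value limit for the maximum, so they need independence, mixing or sparse correlations. They do not say what is necessary, and they give no calibration when independence fails. Each statistic can be calibrated separately under arbitrary covariance (Chernozhukov et al., 2013; Wang and Xu, 2022), but that does not determine the joint law.

This paper gives a general theory of the joint law.

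1. **Joint approximation.** Any fixed number of maxima and quadratic statistics behave jointly as they would for Gaussian data, whatever the covariance (Theorem 1).
2. **A sharp criterion.** Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of a quadratic statistic. It is asymptotically independent of every maximum of $d$ linear statistics exactly when
$$\sum_{i\le \log^2(ed)}\lambda_i^2=o\Big(\sum_i\lambda_i^2\Big). \tag{1.2}$$
In the Gaussian limit we find the exact order of the dependence (Theorems 2 and 3). No limit law for the maximum is needed.
3. **General statistics.** An explicit inequality bounds the dependence between a maximum and an arbitrary statistic (Theorem 4).
4. **A test.** We give a power-enhanced test of (1.1) that needs no eigenvalue, sparsity or independent-component assumption (Theorem 5).

To our knowledge, (1.2) is the first necessary and sufficient condition of its kind.

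Several ingredients are borrowed. We use the optimal central limit theorem over rectangles of Chernozhukov et al. (2026); see also Lopes and Masini (2026). The Gaussian covariance identity is classical (Houdré and Pérez-Abreu, 1995). Related Gaussian calculus is used to study asymptotic independence by Nourdin and Rosiński (2014) and Tudor (2025). Our lower bound adapts the random polytopes of Nazarov (2003). The scale $\log^2d$ agrees with the fact that approximating a ball in $\mathbb R^k$ in Gaussian measure takes $e^{\Theta(\sqrt k)}$ halfspaces (De et al., 2024).

Section 2 gives the setting. Section 3 studies the joint law, and Section 4 presents the simultaneous test. Section 5 concludes. All proofs are in the supplementary note that follows it.

## 2 Preliminaries

Let $\xi_1,\dots,\xi_n$ be independent observations, $n\ge3$. Let $V_u\in\mathbb R^d$ and $W_{u1},\dots,W_{ur}$ be centered random vectors that are functions of $\xi_u$. The number $r$ is fixed. The dimension of $W_{uk}$ is arbitrary and enters no bound. Define
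$$S=\frac1{\sqrt n}\sum_uV_u,\qquad \Omega_k=\frac1n\sum_u\operatorname{Cov}(W_{uk}),\qquad U_k=\frac{\sum_{u\ne v}\langle W_{uk},W_{vk}\rangle}{\sqrt2\,n\|\Omega_k\|_F}.$$
Let $\mathcal R$ be the class of closed rectangles in $\mathbb R^d$. The joint distribution function of any collection of weighted maxima of $S$ is given by probabilities $P(S\in A)$, $A\in\mathcal R$.

For the mean problem, let $n=n_1+n_2$. Take $W_u=(n/n_1)(X_u-\mu)$ in the first sample and $W_u=-(n/n_2)(Y_u-\mu)$ in the second. This gives the statistic of Chen and Qin (2010), up to scaling and factors $1-1/n_i$. Centered outer products give the leading term of the statistic of Li and Chen (2012).

**Assumption 1.** $EV_{uj}^2\ge1$ for all $u,j$. For some $B\ge1$, either (a) $|V_{uj}|\le B$ for all $u,j$, or (b) $E\exp(|V_{uj}|/B)\le2$ for all $u,j$.

**Assumption 2.** Each $\Omega_k$ is nonzero. For a constant $c_0$ and all $u,v,k$,
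$$\operatorname{Cov}(W_{uk})\preceq c_0\Omega_k,\qquad E\langle W_{uk},W'_{vk}\rangle^4\le c_0\|\Omega_k\|_F^4,$$
where $W'$ is an independent copy of $W$.

The first part of Assumption 2 is automatic for identically distributed observations. Given the first part, the second holds if the linear forms of $W_{uk}$ have bounded kurtosis. Neither assumption restricts the correlations.

Set $B_n=B$ in case (a) and $B_n=B\log n$ in case (b), and put
$$L=\log(ed),\qquad \rho=B_nL^{3/2}n^{-1/2}.$$
Let $(Z,G_1,\dots,G_r)$ be centered Gaussian with the covariance of $n^{-1/2}\sum_u(V_u,W_{u1},\dots,W_{ur})$, and let
$$Q_k=\frac{\|G_k\|^2-\operatorname{tr}\Omega_k}{\sqrt2\,\|\Omega_k\|_F}.$$
Write $U=(U_k)$ and $Q=(Q_k)$. In Section 3, positive constants $C,c$ depend at most on $c_0$ and $r$. We use three known results.

**(F1)** (Chernozhukov et al., 2026.) Consider $k$ independent centered vectors in $\mathbb R^d$ with coordinates bounded by $B$. Suppose their sum divided by $\sqrt k$ has unit variances, and let $Z$ be Gaussian with the same covariance. The Kolmogorov distance over rectangles between the two is at most $CBk^{-1/2}L\,E\|Z\|_\infty\le CBL^{3/2}k^{-1/2}$.

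**(F2)** (Nazarov, 2003; Chernozhukov et al., 2017.) If $Y\in\mathbb R^d$ is Gaussian with all variances at least $\sigma^2$, then for all $b$ and $t>0$,
$$P(Y\le b+t\mathbf 1)-P(Y\le b)\le t(\sqrt{2\log d}+2)/\sigma.$$

**(F3)** (Carbery and Wright, 2001.) $P(|Q_k-x|\le t)\le C\sqrt t$ for all $x$ and $t>0$. We also use the standard bounds $EQ_k^4\le15$ and $P(|Q_k|>t)\le Ce^{-ct}$.

## 3 Joint Laws and Asymptotic Independence

### 3.1 Joint Gaussian Approximation

**Theorem 1.** *Under Assumptions 1 and 2,*
$$\sup_{A\in\mathcal R,\ x\in\mathbb R^r}\big|P(S\in A,\,U\le x)-P(Z\in A,\,Q\le x)\big|\le C\rho^{1/28}.$$

The exponent is not optimized. The point is that $\rho\to0$ suffices. For bounded summands, $\rho$ is already the sharp worst-case error for $S$ alone (Chernozhukov et al., 2026). The quadratic statistics therefore impose no further restriction on the dimension.

### 3.2 A Sharp Criterion for Independence

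Let $\lambda_{k1}\ge\lambda_{k2}\ge\cdots$ be the eigenvalues of $\Omega_k$, padded with zeros, and define
$$\tau_k^2=\sum_{i\le L^2}\lambda_{ki}^2\Big/\sum_i\lambda_{ki}^2,\qquad \tau=\max_k\tau_k.$$
We begin with the Gaussian limit, where $\tau$ is the exact order of the largest possible dependence.

**Theorem 2.**

*(i) Let $Z\in\mathbb R^d$ be any vector jointly Gaussian with $(G_1,\dots,G_r)$. If $\psi$ is 1-Lipschitz in each argument, then for all $A\in\mathcal R$,*
$$|\operatorname{Cov}\{\psi(Q),1(Z\in A)\}|\le C\tau.$$

*(ii) Let $r=1$. For every $\Omega_1$ and $d$ there are linear functionals $Z_j=\langle\nu_j,G_1\rangle$, $j\le d$, and $A\in\mathcal R$ such that*
$$|\operatorname{Cov}\{Q_1,1(Z\in A)\}|\ge c\tau.$$

*(iii) Let $r=1$, and let $H$ be the distribution function of $T=\|Z\|_\infty$, with $Z$ centered and nonzero. Then*
$$\delta(t,x):=P(T\le t,Q_1\le x)-P(T\le t)P(Q_1\le x)\ge0.$$
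*Along any sequence of models, $\sup_{t,x}\delta(t,x)\to0$ if and only if $\operatorname{Cov}\{H(T),Q_1\}\to0$.*

For general data, measure dependence by
$$\Delta=\sup_{A\in\mathcal R,\ x\in\mathbb R^r}\big|P(S\in A,U\le x)-P(S\in A)P(U\le x)\big|.$$

**Theorem 3.** *Suppose Assumption 2 holds.*

*(i) For every choice of $V_u$ satisfying Assumption 1, $\Delta\le C(\tau^{1/3}+\rho^{1/28})$.*

*(ii) Let $r=1$. Suppose the $W_{u1}$ are identically distributed and $E\exp(|\langle a,W_{u1}\rangle|/B)\le2$ whenever $a'\Omega_1a=1$. Then there are $d$ linear functionals $V_{uj}=\langle\nu_j,W_{u1}\rangle$ satisfying Assumption 1(b) for which*
$$\Delta\ge c\tau/\log(e/\tau)-C\rho^{1/28}.$$

*Thus, in the setting of (ii) with $\rho\to0$, asymptotic independence from every such maximum holds if and only if $\tau\to0$.*

**Remark 3.1.** The usual condition for asymptotic normality of a quadratic statistic is $\lambda_1^2=o(\sum_i\lambda_i^2)$. Independence requires the same of the leading $L^2$ eigenvalues together. For the mean problem with unit variances, $\operatorname{tr}\Sigma^2\ge p$. So $\lambda_{\max}(\Sigma)=o(\sqrt p/\log p)$ suffices, with no condition on individual correlations or on the smallest eigenvalue.

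**Remark 3.2.** Normality alone is not enough, even for the usual pair $\|Z\|_\infty$ and $\|Z\|^2$. Let $Z=\Gamma g$, where $g\sim N(0,I_k)$ and the $p\times k$ matrix $\Gamma$ has independent $N(0,1/k)$ entries. Take $\log p\ll k\ll\log^2p$.

Given $g$, the coordinates of $Z$ are independent $N(0,\|g\|^2/k)$. Hence, up to constants, $\log\|Z\|_\infty^2$ and $\log\|Z\|^2$ both equal $\log\|g\|^2+O_P(1/\log p)$. The common term fluctuates on the larger scale $k^{-1/2}$.

For typical $\Gamma$, the variances tend to one, $\operatorname{tr}\Sigma^4/\operatorname{tr}^2\Sigma^2\to0$, and the two $p$-values coincide asymptotically. Fisher's test at nominal level $0.05$ then has limiting size $P(2\chi_2^2\ge9.488)\approx0.093$.

**Remark 3.3.** Theorem 1 also settles when two quadratic statistics are asymptotically independent. Write $Q_k=g'M_kg-\operatorname{tr}M_k$, with $g$ standard Gaussian and $M_k\succeq0$. Their correlation is
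$$\kappa=2\operatorname{tr}(M_1M_2)=\frac{\|\operatorname{Cov}(G_1,G_2)\|_F^2}{\|\Omega_1\|_F\|\Omega_2\|_F}.$$
Since $\|M_1M_2\|_F^2\le\|M_1\|\|M_2\|\operatorname{tr}(M_1M_2)$, identity (A.4) gives $|\operatorname{Cov}\{\psi_1(Q_1),\psi_2(Q_2)\}|\le C\sqrt\kappa$ for 1-Lipschitz $\psi_1,\psi_2$. Conversely, asymptotic independence forces $\kappa\to0$, because the fourth moments are bounded.

For the mean and covariance statistics, $\operatorname{Cov}(G_1,G_2)$ is a third-moment tensor. The independence proved by Yu et al. (2021) thus holds exactly when this tensor is negligible.

### 3.3 Beyond Quadratic Statistics

Let $F=F(\xi_1,\dots,\xi_n)$ be any square-integrable real statistic. Let $E_u$ denote integration over $\xi_u$ only, and put
$$\eta(F)=\sqrt n\,\max_uE\|E_u(FV_u)\|_\infty,\qquad v(F)=n\max_uE(F-E_uF)^2.$$
The first quantity measures the sensitivity of $F$ to the individual coordinates of $S$. The second is an Efron–Stein bound on its variance.

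**Theorem 4.** *Under Assumption 1, if $|\psi|,|\psi'|,|\psi''|\le1$, then*
$$\sup_{A\in\mathcal R}|\operatorname{Cov}\{\psi(F),1(S\in A)\}|\le C\sqrt L\Big\{\eta(F)+\frac{B_nv(F)}{\sqrt n}\Big\}+C\Big(\frac{B_n^2L^2}{\sqrt n}\Big)^{1/3}.$$

The statistic $F$ need not be a polynomial or be asymptotically normal.

**Corollary 1.** *Let $X$ be an $n\times p$ matrix with i.i.d. entries from a fixed sub-Gaussian law with mean zero and variance one. Let $p/n\to y\in(0,\infty)$. Then the largest eigenvalue of $X'X/n$ and its largest absolute off-diagonal entry are asymptotically independent: their joint distribution function minus the product of the marginals tends to zero uniformly.*

## 4 Power-Enhanced Simultaneous Test

Strong common factors make $\tau$ large, and calibration by independence can then fail. Theorem 1 allows us to calibrate the joint law instead. We use a pairing in the spirit of Scheffé (1943), sign changes, and the nonparametric combination of Pesarin (2001).

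We observe two independent i.i.d. samples $X_1,\dots,X_{n_1}$ and $Y_1,\dots,Y_{n_2}$. Fix integers $g_1,g_2\ge2$. Divide the samples into $N=\min_i\lfloor n_i/g_i\rfloor$ groups each, of sizes $g_1$ and $g_2$. From the means and unbiased covariance matrices of the $a$th groups, form
$$D_a^m=\bar X_a-\bar Y_a,\qquad D^c_a=\widehat\Sigma_{1a}-\widehat\Sigma_{2a}.$$
These pairs are i.i.d., with means $\theta^m=\mu_1-\mu_2$ and $\theta^c=\Sigma_1-\Sigma_2$. They have $d_m=p$ and $d_c=p(p+1)/2$ distinct entries. For $s\in\{m,c\}$ and $e\in\{-1,1\}^N$, define
$$U^s(e)=\sum_{a\ne a'}e_ae_{a'}\langle D_a^s,D_{a'}^s\rangle,\qquad T^s(e)=\max_j\frac{|\sum_ae_aD^s_{aj}|}{\{\sum_a(D^s_{aj})^2\}^{1/2}}.$$
Matrices carry the Frobenius inner product, and $0/0=0$. The test has three steps.

1. Fix $R$. Let $e^0=\mathbf 1$, and draw independent uniform sign vectors $e^1,\dots,e^R$.
2. For each $b$ and each of the four statistics, let the $p$-value be the fraction of the $R+1$ values that are at least as large as the $b$th. Combine the four $p$-values into $J^b$ by a fixed function. Examples are Fisher's rule $-2\sum\log p$ and Tippett's rule $-\min p$.
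3. Reject if $J^0$ is among the $\lfloor\alpha(R+1)\rfloor$ largest of $J^0,\dots,J^R$, breaking ties at random.

**Assumption 3.** For a constant $K_0$, each population has positive variances and satisfies, for all $j$ and $a$,
$$E\exp\Big\{\frac{(X_j-\mu_j)^2}{K_0\sigma_{jj}}\Big\}\le2,\qquad E\{a'(X-\mu)\}^8\le K_0(a'\Sigma a)^4.$$

The linear model of Yu et al. (2021), with bounded eighth moments, implies the second condition. Every Gaussian law with positive variances satisfies both.

**Theorem 5 (Size and power).** *Suppose Assumption 3 holds, $N,p\to\infty$, and $\log^3p\,\log^2N=o(N)$.*

*(i) Under (1.1), for any combining function and any covariance matrices, the rejection probability tends to $\lfloor\alpha(R+1)\rfloor/(R+1)$. The two distributions may differ in their higher moments.*

*(ii) Use Tippett's rule with $R+1\ge4/\alpha$, or Fisher's rule with $R+1\ge(4/\alpha)^4$. The power tends to one if any of the following holds:*
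$$\frac{N\|\theta^m\|^2}{\|\Sigma_1\|_F+\|\Sigma_2\|_F}\to\infty,\qquad \frac{N\|\theta^c\|_F^2}{\operatorname{tr}\Sigma_1^2+\operatorname{tr}\Sigma_2^2}\to\infty,$$
*or, for some $s\in\{m,c\}$ and fixed $\epsilon>0$,*
$$\max_j\frac{|\theta^s_j|}{\operatorname{sd}(D^s_{1j})}\ge(1+\epsilon)\sqrt{\frac{2\log d_s}{N}}.$$

For comparable sample sizes, these are the four dense and sparse regions of Yu et al. (2021), up to the constant in the sparse regions. If $g_1=g_2$ and the two distributions are equal, the level in (i) is exact for every $N$, because $(D_a^m,D_a^c)$ is then symmetric.

## 5 Conclusion

The dependence between maxima and a quadratic statistic is governed by the leading $\log^2d$ eigenvalues. When they are negligible, marginal calibration suffices. In all cases the joint law can be calibrated by sign changes.

Some limitations remain. The rate in Theorem 1 is not sharp. Theorem 4 needs $\log^4d=o(n)$ for bounded summands, rather than $\log^3d=o(n)$. The necessity in Theorem 3 concerns the class of all maxima; for one prescribed maximum, the criterion is Theorem 2(iii). The test loses a constant factor in efficiency through grouping, and we have not studied it numerically.

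## Supplementary Note

### A.1 Anti-concentration and truncation

We may assume $\rho\le1$. Write a rectangle as $\{x:m(x)\le0\}$, where $m(x)$ is the maximum of at most $2d$ terms $\pm x_j-b$. Under Assumption 1(a), (F1) and (F2) give, for every index set $I$ of size $k$ and every $x$,
$$P\Big\{\Big|m\Big(x+n^{-1/2}\sum_{u\in I}V_u\Big)\Big|\le t\Big\}\le C\Big(t\sqrt{Ln/k}+BL^{3/2}/\sqrt k\Big). \tag{A.1}$$

Under Assumption 1(b), let $\theta=12B\log n$ and $r_{uj}=|V_{uj}|1(|V_{uj}|>\theta)$. Then $Ee^{r_{uj}/2B}\le1+2n^{-6}$, and hence $Er_{uj}^2\le16B^2n^{-6}$. Markov's inequality gives
$$P\Big\{\max_j\sum_ur_{uj}>2B(L+\log n)\Big\}\le C/n. \tag{A.2}$$

Let $\tilde V_{uj}$ be $V_{uj}1(|V_{uj}|\le\theta)$ minus its mean. It is bounded by $24B_n$. Its standard deviation is at least $1/2$, because $B\le\sqrt n$. By (A.2), the corresponding sum satisfies $\|S-\tilde S\|_\infty\le CB_nL/\sqrt n$ with probability at least $1-C/n$. By (A.1) applied to $\tilde S$,
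$$P\{1(S\in A)\ne1(\tilde S\in A)\}\le C\rho.$$

Realize $(Z,\tilde Z,G_1,\dots,G_r)$ as one Gaussian vector with the matching covariance. The coordinates of $Z-\tilde Z$ have standard deviation at most $4Bn^{-3}$. So (F2) gives the same bound for $Z$ and $\tilde Z$.

Finally, by Cauchy–Schwarz, truncation changes $\eta(F)$ by at most $4Bn^{-3}\sqrt{v(F)}$. This is absorbed by the bound in Theorem 4. It therefore suffices to prove Theorems 1 and 4 in case (a).

### A.2 Proof of Theorem 1

Rescale so that $\|\Omega_k\|_F=1$. Fix $\varepsilon\in(0,1]$, $M\ge1$ and an integer $K\le n$. Let $\chi(t)=\min\{1,(1-t)_+\}$ and
$$\Psi(s,w)=1(s\in A)\prod_k\chi\{(w_k-x_k)/\varepsilon\}.$$
This function is an average of indicators of rectangles in $\mathbb R^{d+r}$. It is $\varepsilon^{-1}$-Lipschitz in each $w_k$.

*Step 1: remove the terms within blocks.* Divide the indices into blocks $I_1,\dots,I_K$, with sizes between $n/(2K)$ and $2n/K$. Let
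$$Y_a=(Y_{a0},Y_{a1},\dots,Y_{ar})=n^{-1/2}\sum_{u\in I_a}(V_u,W_{u1},\dots,W_{ur}).$$
Let $Y_a^*$ be independent Gaussian vectors with the same covariances. Their sum realizes $(Z,G_1,\dots,G_r)$. Put
$$\hat U_k=2^{-1/2}\sum_{a\ne b}\langle Y_{ak},Y_{bk}\rangle,$$
and define $\hat Q_k$ in the same way from the $Y_a^*$.

Both $E(U_k-\hat U_k)^2$ and $E(Q_k-\hat Q_k)^2$ are at most $\sum_a\|\operatorname{Cov}(Y_{ak})\|_F^2$. This is at most $4c_0^2/K$, since $\operatorname{Cov}(Y_{ak})\preceq(2c_0/K)\Omega_k$. Passing to $\hat U$ and $\hat Q$ therefore changes the expectations of $\Psi$ by at most $C/(\varepsilon\sqrt K)$.

*Step 2: replace one block at a time.* Condition on all blocks other than $a$, some of which are already Gaussian. Let $R_k$ be the sum of their $k$th components. The argument of $\Psi$ is then a constant plus
$$n^{-1/2}\sum_{u\in I_a}(V_u,y_{u1},\dots,y_{ur}),\qquad y_{uk}=\sqrt2\langle W_{uk},R_k\rangle.$$
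Replacing $Y_a$ by $Y_a^*$ replaces this sum by a Gaussian vector with the same conditional covariance.

Given $W_{uk}$, the variable $\langle W_{uk},R_k\rangle$ is a sum of independent centered terms. Hence
$$E\langle W_{uk},R_k\rangle^4\le3E\langle W_{uk},\Omega_kW_{uk}\rangle^2+n^{-2}\sum_vE\langle W_{uk},W'_{vk}\rangle^4\le4c_0.$$
The last step uses Jensen's inequality and $\langle w,\Omega_kw\rangle=n^{-1}\sum_vE\langle w,W_{vk}'\rangle^2$.

Let $\tilde y_{uk}$ be $y_{uk}1(|y_{uk}|\le M)$ minus its conditional mean. If the average conditional variance of $\tilde y_{uk}$ over $u\in I_a$ is less than $M^{-2}$, redefine all these variables to be zero and discard coordinate $k$. By the fourth-moment bound,
$$E\Big\{n^{-1/2}\sum_{u\in I_a}(y_{uk}-\tilde y_{uk})\Big\}^2\le CM^{-2}.$$
The same bound holds for the Gaussian counterparts, realized jointly. Substituting $\tilde y$ for $y$ on both sides thus costs at most $C/(M\varepsilon)$.

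After standardization, the remaining summands have coordinates bounded by $\max(B,2M^2)$. Apply (F1) conditionally, in dimension at most $d+r$. The error is at most $CM^2\sqrt K\rho$.

*Step 3: add the errors.* Summing over the blocks gives
$$|E\Psi(S,U)-E\Psi(Z,Q)|\le C\Big(K^{3/2}M^2\rho+\frac K{M\varepsilon}+\frac1{\varepsilon\sqrt K}\Big).$$
Choose $\varepsilon=\rho^{1/14}$, $K=\lceil\varepsilon^{-3}\rceil$ and $M=\varepsilon^{-9/2}$. Then $K\le n$, because $\rho\ge n^{-1/2}$, and the bound is $C\sqrt\varepsilon$.

The indicator of $\{s\in A,\ w\le x\}$ lies between the versions of $\Psi$ with thresholds $x-\varepsilon\mathbf 1$ and $x$. By (F3), their Gaussian expectations differ by at most $C\sqrt\varepsilon$. ∎

### A.3 Proof of Theorem 2

**Lemma A.1.** *Let $g$ be standard Gaussian, and let $P_0=\{z:\langle a_j,z\rangle\le b_j,\ j\le2d\}$ with unit vectors $a_j$. If $f$ is locally Lipschitz and $f(g),\nabla f(g)$ are square-integrable, then*
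$$|\operatorname{Cov}\{f(g),1(g\in P_0)\}|\le C\sqrt L\;E\max_j|\langle a_j,\nabla f(g)\rangle|. \tag{A.3}$$

*Proof.* For square-integrable $h$, let $h_t(y)=Eh(y+\sqrt{1-t^2}\,g^*)$, where $g^*$ is an independent copy of $g$. Gaussian integration by parts gives
$$\operatorname{Cov}\{f(g),h(g)\}=\int_0^1E\langle\nabla f(g),(\nabla h_t)(tg)\rangle\,dt. \tag{A.4}$$
Take $h=1_{P_0}$. Moving $y$ by a vector $w$ moves each threshold by at most $\max_j|\langle a_j,w\rangle|$. Monotonicity and (F2) therefore imply
$$|\langle w,\nabla h_t(y)\rangle|\le C\sqrt L\,(1-t^2)^{-1/2}\max_j|\langle a_j,w\rangle|.$$
Put $w=\nabla f(g)$ and integrate over $t$. ∎

*Part (i).* Express all the Gaussian vectors through one standard Gaussian vector $g$. Then $\{Z\in A\}$ is a polyhedron as in Lemma A.1. Also $Q_k=g'M_kg-\operatorname{tr}M_k$, where $M_k$ has eigenvalues $\lambda_{ki}/(\sqrt2\|\Omega_k\|_F)$.

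Delete the $\lfloor L^2\rfloor$ largest eigenvalues to obtain $M_k^\circ$ and the corresponding centered form $Q_k^\circ$. Then
$$E(Q_k-Q_k^\circ)^2=\tau_k^2,\qquad \|M_k^\circ\|\le C\tau_k/L.$$
Replacing $Q$ by $Q^\circ$ changes the covariance by at most $C\tau$.

For $f=\psi(Q^\circ)$ we have $|\langle a_j,\nabla f\rangle|\le2\sum_k|\langle M_k^\circ a_j,g\rangle|$. Each $\langle M_k^\circ a_j,g\rangle$ is centered Gaussian with standard deviation at most $C\tau/L$. So the expected maximum in (A.3) is at most $C\tau/\sqrt L$, which proves (i).

*Part (ii).* Let $\Pi$ project onto the $\lfloor L^2\rfloor$ leading eigenvectors of $\Omega_1$, or onto the whole space if its dimension is smaller. Let $Y=\|\Pi G_1\|^2$ have mean $\mu$ and standard deviation $s$. Then $s=\sqrt2\,\tau\|\Omega_1\|_F$, and Cauchy–Schwarz gives $\mu\le Ls$. Since $E(Y-\mu)^4\le15s^4$, there is an absolute constant $c_1>0$ with
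$$P(Y\ge\mu+c_1s)\ge c_1,\qquad P(Y\le\mu)\ge c_1.$$

Draw $\nu_1,\dots,\nu_d$ independently from the standard Gaussian law on the range of $\Pi$. Then $\max_j\langle\nu_j,G_1\rangle^2=Y\zeta$, where $\zeta$ is the maximum of $d$ independent $\chi_1^2$ variables and is independent of $G_1$.

By the usual normal tail bounds, the lower quartile of $\zeta$ is at least $cL$ and its interquartile range is at most $C$. Thus $\log\zeta$ lies in an interval of length $C/L$ with probability $1/2$. Since $\log(1+c_1s/\mu)\ge c/L$, some $z>0$ satisfies
$$P\{z<\zeta\le z(1+c_1s/\mu)\}\ge c.$$

Put $t=z(\mu+c_1s)$, and let $Y^*$ be an independent copy of $Y$. Then
$$-\operatorname{Cov}\{Y,1(Y\zeta\le t)\}=\tfrac12E\big[(Y-Y^*)\{1(Y^*\zeta\le t)-1(Y\zeta\le t)\}\big].$$
The integrand is nonnegative. It is at least $c_1s$ when $Y\ge\mu+c_1s$, $Y^*\le\mu$ and $\zeta$ lies in the interval above. The expectation is therefore at least $cs$.

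The left side is the average over $(\nu_j)$ of the conditional negative covariance. Hence some realization, with all functionals nondegenerate, satisfies $-\operatorname{Cov}\{Y,1(Z\in A)\}\ge cs$ for $A=[-\sqrt t,\sqrt t]^d$. The rest of $\|G_1\|^2$ is independent of $\Pi G_1$. Dividing by $\sqrt2\|\Omega_1\|_F$ proves (ii).

*Part (iii).* The events $\{T\le t\}$ and $\{Q_1\le x\}$ are symmetric convex sets in $g$. The Gaussian correlation inequality (Royen, 2014) says that such sets are nonnegatively correlated, so $\delta\ge0$. Hoeffding's covariance formula gives
$$\operatorname{Cov}\{H(T),Q_1\}=\int_0^1\!\int_{\mathbb R}\delta\{H^{-1}(w),x\}\,dx\,dw.$$
The integrand is nonnegative and uniformly Lipschitz in $w$. By (F3), it is uniformly Hölder in $x$ and bounded by $Ce^{-c|x|}$. Its integral therefore tends to zero if and only if its supremum does. ∎

### A.4 Proof of Theorem 3

Let $\Delta_G$ be defined as $\Delta$, with $(Z,Q)$ in place of $(S,U)$. Theorem 1 gives $|\Delta-\Delta_G|\le C\rho^{1/28}$.

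For (i), apply Theorem 2(i) to the product of ramps in Section A.2 and use (F3). This gives $\Delta_G\le C(\tau/\varepsilon+\sqrt\varepsilon)$. Take $\varepsilon=\tau^{2/3}$.

For (ii), use the functionals of Theorem 2(ii), rescaled to unit variance. They satisfy Assumption 1(b). Hoeffding's formula and (F3) give
$$c\tau\le\int_{\mathbb R}\min(\Delta_G,Ce^{-c|x|})\,dx\le C\Delta_G\log(e/\Delta_G).$$
Hence $\Delta_G\ge c\tau/\log(e/\tau)$. ∎

### A.5 Proofs of Theorem 4 and Corollary 1

*Proof of Theorem 4.* Let $\rho_*=B^2L^2/\sqrt n$, which we may assume is at most one. Set $\delta=\rho_*^{1/3}/\sqrt L$, so that $\delta\ge BL/\sqrt n$.

Write $m=\max_jm_j$ for the function in Section A.1. With $\beta=L/\delta$ and $\Lambda$ the logistic distribution function, define
$$m_\beta=\beta^{-1}\log\sum_je^{\beta m_j},\qquad \varphi=\Lambda(m_\beta/\delta).$$
Since $m\le m_\beta\le m+\delta$, direct differentiation gives
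$$|\varphi-1(m>0)|\le e^{1-|m|/\delta},\qquad \|\nabla\varphi\|_1\le\delta^{-1}e^{1-|m|/\delta},\qquad \sum_{j,l}|\partial_j\partial_l\varphi|\le CL/\delta^2.$$

Let $\mathcal F_u=\sigma(\xi_1,\dots,\xi_u)$. Integrating (A.1) against $e^{-t/\delta}dt/\delta$ gives
$$E(e^{-|m(S)|/\delta}\mid\mathcal F_{u-1})\le C\delta\sqrt{Ln/(n-u+1)}.$$
With $u=1$, this shows that replacing $1\{m(S)>0\}$ by $\varphi(S)$ costs at most $C\rho_*^{1/3}$. It also shows that $q_u=E\{\nabla\varphi(S)\mid\mathcal F_{u-1}\}$ satisfies
$$\|q_u\|_1\le C\sqrt{Ln/(n-u+1)}. \tag{A.5}$$

Let $f_u$ and $\varphi_u$ be the martingale differences of $\psi(F)$ and $\varphi(S)$ along $(\mathcal F_u)$. Let $S^*$ be $S$ with $V_u$ replaced by an independent copy. Then $\varphi_u=E\{\varphi(S)-\varphi(S^*)\mid\mathcal F_u\}$. A Taylor expansion at $S^*$ gives
$$\varphi_u=n^{-1/2}\langle q_u,V_u\rangle+a_u+R_u,\qquad |R_u|\le CB^2L/(n\delta^2),$$
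where $a_u$ is $\mathcal F_{u-1}$-measurable and hence orthogonal to $f_u$. Since $\sum_uEf_u^2\le1$,
$$\sum_uE|f_uR_u|\le CB^2L/(\delta^2\sqrt n)=C\rho_*^{1/3}.$$

It remains to bound the linear terms. We have $E\{f_u\langle q_u,V_u\rangle\}=E\langle q_u,E_u\{\psi(F)V_u\}\rangle$. Expanding $\psi$ at $E_uF$ and using $EV_u=0$ gives
$$E\|E_u\{\psi(F)V_u\}\|_\infty\le\frac{\eta(F)}{\sqrt n}+\frac{Bv(F)}{2n}.$$
Now use (A.5), the bound $\sum_u(n-u+1)^{-1/2}\le2\sqrt n$, and $\operatorname{Cov}\{\psi(F),\varphi(S)\}=\sum_uE(f_u\varphi_u)$. ∎

*Proof of Corollary 1.* Let $\xi_u$ be row $u$ of $X$, and let $V_u=(X_{ua}X_{ub})_{a<b}$. Assumption 1(b) holds with a constant $B$. Put $F=n^{1/6}(s_1-\sqrt n-\sqrt p)$, where $s_1$ is the largest singular value of $X$.

We use two facts from random matrix theory. First, $F$ has a continuous Tracy–Widom limit (Ding and Yang, 2018). Second, for any $\epsilon,D>0$ and large $n$, all entries of the leading unit singular vectors are at most $n^{-1/2+\epsilon}$ in absolute value, with probability at least $1-n^{-D}$ (Bloemendal et al., 2014).

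Let $F^{ua}$ be obtained by resampling the entry $X_{ua}$. Use $s_1=\max_{\|w\|=\|z\|=1}w'Xz$ for both matrices. The change in $s_1$ is at most the change in the entry times the larger of the two products $|w_uz_a|$ formed from their leading singular vectors. Consequently,
$$E\max_a|F-F^{ua}|^2\le n^{-5/3+o(1)}.$$
The Efron–Stein inequality gives $v(F)\le n^{1/3+o(1)}$.

For $a\ne b$, the variable $F^{ua}X_{ub}$ is independent of the centered variable $X_{ua}$. Thus $E_u(FX_{ua}X_{ub})=E_u\{(F-F^{ua})X_{ua}X_{ub}\}$, where the resampled entry is also integrated out. This gives $\eta(F)\le n^{-1/3+o(1)}$.

The bound in Theorem 4 therefore tends to zero. Continuity of the limit of $F$ lets us pass from smooth $\psi$ to indicators. ∎

### A.6 Proof of Theorem 5

Constants here may depend on $K_0,g_1,g_2,R$. We may center each population when computing moments.

*Moment bounds.* For a group of size $g$ and a symmetric matrix $A$,
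$$\langle A,\widehat\Sigma\rangle=\frac1g\sum_uX_u'AX_u-\frac1{g(g-1)}\sum_{u\ne v}X_u'AX_v.$$
The two terms are uncorrelated, so
$$\operatorname{Var}\langle A,\widehat\Sigma\rangle\ge\frac{2\operatorname{tr}(A\Sigma A\Sigma)}{g(g-1)}.$$
It follows that $\operatorname{Var}(\widehat\Sigma_{ij})\ge c\,\sigma_{ii}\sigma_{jj}$ and $\|\operatorname{Cov}(\widehat\Sigma)\|_F\ge c\operatorname{tr}\Sigma^2$. By Assumption 3, the standardized entries of $D_a^m$ and $D_a^c$ therefore satisfy Assumption 1(b) with a constant $B$.

Next let $\zeta,\zeta^*$ be independent and centered, with covariance $\Sigma$. Suppose they satisfy the eighth-moment condition of Assumption 3, up to a constant. Conditioning, and then Minkowski's inequality in the eigenbasis of $\Sigma$, give
$$E\langle\zeta,\zeta^*\rangle^8\le CE(\zeta'\Sigma\zeta)^4\le C(\operatorname{tr}\Sigma^2)^4.$$
The matrix $\widehat\Sigma$ is an average of matrices $\zeta\zeta'$ with $\zeta=(X_u-X_v)/\sqrt2$. Hence Assumption 2 holds for both $D_a^m$ and $D_a^c$ under $H_0$. Under any alternative, the same bounds give
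$$\|\operatorname{Cov}(D^m_a)\|_F\le C(\|\Sigma_1\|_F+\|\Sigma_2\|_F),\qquad \|\operatorname{Cov}(D^c_a)\|_F\le C(\operatorname{tr}\Sigma_1^2+\operatorname{tr}\Sigma_2^2). \tag{A.6}$$

*Size.* Under $H_0$, apply Theorem 1 with $n=N$. Let $V_a$ stack the standardized entries of $e_a^bD_a^s$ over $b=0,\dots,R$ and $s\in\{m,c\}$. Let the $2(R+1)$ vectors $W_{ak}$ be the $e_a^bD_a^s$. Then $L\asymp\log p$ and $\rho\to0$.

Since $E(e_a^be_a^{b'})=1(b=b')$, the Gaussian limit consists of $R+1$ independent and identically distributed copies.

To account for self-normalization, truncate as in Section A.1. Bernstein's inequality for the truncated squares, together with (A.2), gives
$$\max_j\Big|\frac1N\sum_aV_{aj}^2-1\Big|=O_P\Big\{\sqrt{\frac LN}+\frac{L\log^2N+(L+\log N)^2}{N}\Big\}=o_P(1/L).$$
Also $\|S\|_\infty=O_P(\sqrt L)$. So self-normalization changes each maximum by $o_P(L^{-1/2})$, which is negligible by (F1) and (F2).

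After deterministic rescaling, transform each of the $4(R+1)$ statistics by the continuous distribution function of its Gaussian counterpart. This transformation does not depend on $b$. Every subsequential limit of the resulting array has i.i.d. rows with uniform marginals.

Such a limit has no ties within a column, so the array of ranks converges in distribution to one with exchangeable rows. The test depends only on these ranks and the random tie-breaking. This proves (i).

*Power.* Suppose one of the four observed statistics strictly exceeds all its $R$ replicates. Its $p$-value is then $1/(R+1)$.

Under Tippett's rule, at most four indices $b$ have $J^b\ge J^0$. Under Fisher's rule, any such index has a $p$-value at most $(R+1)^{-1/4}$, so there are at most $4(R+1)^{3/4}$ of them. In both cases the test rejects. It remains to show that the relevant statistic exceeds each replicate with probability tending to one.

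For a dense alternative, drop the superscript $s$ and let $\Omega=\operatorname{Cov}(D_a)$. By (A.6), $N\|\theta\|^2/\|\Omega\|_F\to\infty$. Direct calculation gives
$$EU(e^0)=N(N-1)\|\theta\|^2,\qquad \operatorname{Var}U(e^0)\le4N^3\|\Omega\|_F\|\theta\|^2+2N^2\|\Omega\|_F^2,$$
and, for $b\ge1$,
$$EU(e^b)^2\le2N^2(\|\Omega\|_F+\|\theta\|^2)^2.$$
Chebyshev's inequality proves the claim.

For a sparse alternative, Hoeffding's inequality gives $P\{T^s(e^b)>t\}\le2d_se^{-t^2/2}$ for $b\ge1$. This tends to zero at $t=(1+\epsilon/2)\sqrt{2\log d_s}$.

Let $h=\max_j|\theta_j^s|/\operatorname{sd}(D^s_{1j})$. At the maximizing coordinate, $Nh^2\to\infty$ and the standardized fourth moment is bounded. Chebyshev's inequality, applied to the numerator and the denominator, gives
$$T^s(e^0)\ge\sqrt N\,\frac{h}{\sqrt{1+h^2}}\{1-o_P(1)\}\ge(1+\epsilon)\sqrt{2\log d_s}\,\{1-o_P(1)\}.$$
The last step uses $\log d_s=o(N)$. This proves (ii). ∎
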